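\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Riemann--Hilbert problem for Jordan curves]{The Nonlinear Riemann--Hilbert Problem for Arbitrary Jordan Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_t$, $|t|=1$, be Jordan curves surrounding the origin. We prove that if they move H\"older continuously in $t$ with exponent greater than $1/2$, then there is a function $f$ in the disk algebra, with any prescribed finite set of zeros, such that $f(t)\in\Gamma_t$ for all $t$. No regularity is required of the individual curves. We also construct a family with a smaller H\"older exponent for which no continuous solution exists. For uniform quasicircles, we show that Dini continuity in the Hausdorff metric is sufficient.
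\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The nonlinear Riemann--Hilbert problem, which goes back to Riemann's dissertation, asks for a holomorphic function in the unit disk whose value at each boundary point lies on a prescribed curve. Two cases with closed curves are classical. When the curve is the same at all boundary points, it can be any Jordan curve, and Carath\'eodory's theorem on the Riemann map provides a solution continuous on the closed disk. When the curves are smooth and vary smoothly, the problem was solved by Shnirelman \cite{Shn72}.

Let $\T=\partial\D$, and let $A(\D)$ be the disk algebra. A \emph{family of Jordan curves} is a continuous map $\gamma:\T\times\R\to\C$ such that each $\gamma(t,\cdot)$ is $2\pi$-periodic and injective modulo $2\pi$. We write $\Gamma_t=\gamma(t,\R)$. The family \emph{surrounds $0$} if $0$ lies inside every $\Gamma_t$. A \emph{solution} is a function $f\in A(\D)$ with
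\[
 f(t)\in\Gamma_t\qquad\text{for all }t\in\T.
\]
Continuity of $\gamma$ does not guarantee a solution: for the circles $|w|=e^{u(t)}$, one exists exactly when the conjugate function of $u$ is continuous. For $0<\alpha\le1$, call the family \emph{$\alpha$-H\"older} if there is $H>0$ such that
\begin{equation}\label{eq:holder}
 |\gamma(t,s)-\gamma(t',s)|\le H|t-t'|^\alpha\qquad\text{for all }t,t'\in\T,\ s\in\R.
\end{equation}
This puts no restriction on any single curve. The problem treated here is whether Carath\'eodory's theorem extends to moving curves, that is, whether regularity in $t$ alone forces a solution to exist.

The smooth theory is well developed. Forstneri\v c proved that the graphs of the zero-free solutions foliate the boundary, over $\D$, of the polynomial hull of the torus $\bigcup_t\{t\}\times\Gamma_t$ \cite{For88}. Wegert's monograph treats tori of class $C^1$ \cite{Weg92}. Helton and Marshall studied the problem in connection with $H^\infty$ optimization \cite{HM90}, and \v Cerne solved it on bordered Riemann surfaces \cite{Cer04}. Efendiev and Wendland considered certain Lipschitz boundary conditions \cite{EW01}. The estimates in this theory depend on the regularity of the curves.

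Rough curves have been studied mainly through polynomial hulls. Alexander and Wermer showed that a hull with convex fibers is filled by analytic graphs \cite{AW85}. S\l odkowski treated connected fibers, quasicircles and families of arcs \cite{Slo89,Slo91,Slo04}. In general these are graphs of $H^\infty$ functions, and the boundary condition holds almost everywhere. The model for continuity up to the boundary is the theorem of Carleson and Jacobs on best approximation of Dini-continuous functions, where the curves are round circles \cite{CJ72}. We know of no earlier theorem giving continuous solutions for general moving Jordan curves, even under Lipschitz dependence on $t$.

The answer turns out to depend on the exponent.

\begin{theorem}\label{thm:main}
Let $\gamma$ be an $\alpha$-H\"older family of Jordan curves surrounding $0$, with $\alpha>1/2$, and let $B$ be a finite Blaschke product. There is a compact set $\mathcal S\subset A(\D)$ of solutions with the following properties:
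\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $f\in\mathcal S$ has the same zeros as $B$, with multiplicity.
\item For every $t_0\in\T$ and $w_0\in\Gamma_{t_0}$, some $f\in\mathcal S$ satisfies $f(t_0)=w_0$.
\item If $f,g\in\mathcal S$ are distinct, then $(f-g)/B$ has no zeros in $\D$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:counter}
For some $\alpha>0$, there is an $\alpha$-H\"older family of Jordan curves surrounding $0$ which has no solution.
\end{theorem}

Thus there is a critical exponent in $(0,1/2]$. We do not determine its value. The obstruction in Theorem~\ref{thm:counter} disappears when the curves have uniformly bounded geometry.

\begin{theorem}\label{thm:quasi}
Let $\Gamma_t$, $t\in\T$, be $K$-quasicircles surrounding $0$. Suppose that the Hausdorff distance between $\Gamma_t$ and $\Gamma_{t'}$ is at most $\omega(|t-t'|)$, where $\omega$ is nondecreasing and $\int_0^1\omega(r)\,dr/r<\infty$. Then the conclusion of Theorem~\ref{thm:main} holds. If $\omega(r)=Hr^\alpha$ for some $\alpha>0$, then every solution is H\"older continuous.
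\end{theorem}

The circles $|w|=e^{u(t)}$ show that the Dini condition is sharp.

The proof of Theorem~\ref{thm:main} uses small local solutions as barriers which other solutions cannot cross. Section~\ref{sec:contact} establishes the required boundary form of positivity of intersections, a principle familiar from \cite{Gro85}. The central estimate is Lemma~\ref{lem:scale} in Section~\ref{sec:barriers}. By harmonic measure and an area count, it shows that barriers of size $\rho$ over arcs of length $\ell$ confine a solution to a set of size roughly $\ell^{-1/2}\rho$, whatever the shape of the curves. For $\alpha>1/2$ this can be iterated through all scales. The iteration starts from a splitting of small isotopies, in the spirit of fragmentation \cite{EK71}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} by an iteration of the kind introduced by Nash \cite{Nas54}, and Section~\ref{sec:quasi} proves Theorem~\ref{thm:quasi}.

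\section{Boundary contacts of solutions}\label{sec:contact}

\subsection{Classical preliminaries}

A family is \emph{smooth} if $\gamma$ is $C^\infty$ and $\partial_s\gamma\ne0$. We write $D(w,r)$ for an open disk and
\[
 X(t_0,r)=\overline\D\cap\overline{D(t_0,r)},\qquad t_0\in\T.
\]
If $f$ is a solution, then $f(t)=\gamma(t,s(t))$ for a continuous map $s:\T\to\R/2\pi\Z$, called the \emph{phase} of $f$. On a proper arc we always lift the phase to $\R$. If it lifts on all of $\T$, we say that $f$ has \emph{real phase}.

\begin{theorem}[The smooth problem]\label{thm:smooth}
For a smooth family surrounding $0$, there is a continuous map $F:\overline\D\times\T\to\C\setminus\{0\}$ such that each $F(\cdot,\xi)$ is a solution, each $F(z,\cdot)$ is injective, and $F(t,\T)=\Gamma_t$ for $t\in\T$.
\end{theorem}

See \cite{Shn72} and, for this form, \cite{For88}. We call the functions $F(\cdot,\xi)$ the \emph{leaves} of the family.

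\begin{theorem}[Carath\'eodory--Rad\'o]\label{thm:rado}
For a family surrounding $0$, let $\Psi_t$ map $\D$ conformally onto the inside of $\Gamma_t$, with $\Psi_t(0)=0$ and $\Psi_t'(0)>0$. Then each $\Psi_t$ extends to an embedding of $\overline\D$, and $\Psi_t(\zeta)$ is continuous on $\T\times\overline\D$.
\end{theorem}

This is \cite[Theorems 2.6 and 2.11]{Pom92}. It implies that every family surrounding $0$ is a uniform limit of smooth families. Indeed, write $\gamma(t,s)=\Psi_t(e^{i\phi(t,s)})$, with $\phi$ monotone in $s$. Convolve $\phi$ with a positive smooth kernel, replace $\Psi_t(\zeta)$ by $\Psi_t(r\zeta)$ with $r<1$ close to $1$, and mollify the latter slightly in $t$.

We also use the following standard facts.
\begin{itemize}[leftmargin=*]
\item \emph{Beurling's estimate} \cite[Chapter III]{GM05}. If a continuum meets both $\overline{D(z,a)}$ and $\partial D(z,b)$, then Brownian motion from $z$ leaves $D(z,b)$ without hitting it with probability at most $C\sqrt{a/b}$.
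\item \emph{Bloch's theorem.} If $f$ is holomorphic in $D(z,r)$ and $f'(z)\neq0$, it maps some subdomain conformally onto a disk of radius $r|f'(z)|/4$.
\item \emph{Walsh's theorems} \cite[Chapter II]{Wal69}. Polynomials are dense in the continuous functions on a Jordan arc. Polynomials in $w$ and $1/w$ are dense in the continuous functions on a Jordan curve surrounding $0$.
\end{itemize}

\subsection{Two contact lemmas}

In this subsection $\partial_s\gamma\ne0$, and all $s$-derivatives of $\gamma$ exist and are continuous in $(t,s)$. For a small $y_0>0$, the formula
\[
 \hat\gamma(t,s+iy)=\gamma(t,s)+iy\,\partial_s\gamma(t,s),\qquad |y|<y_0,
\]
gives coordinates in a collar of $\Gamma_t$, in which $\Gamma_t$ is the line $y=0$.

Let $X\subset\overline\D$ be a closed Jordan domain bounded by a proper arc $I\subset\T$ and a crosscut. A \emph{local solution} on $X$ is a function $h$, continuous on $X$ and holomorphic inside, with $h(t)=\gamma(t,\sigma(t))$ on $I$ for a continuous $\sigma:I\to\R$. By Walsh's theorem there is a polynomial $k$ with
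\[
 \bigl|k(t)/\partial_s\gamma(t,\sigma(t))-1\bigr|<1/2\qquad\text{on }I.
\]
We call $k$ a \emph{transversal} for $h$. For small real $\varepsilon$ and $t\in I$,
\begin{equation}\label{eq:push}
 h(t)+i\varepsilon k(t)=\hat\gamma(t,\zeta_\varepsilon(t)),\qquad
 \zeta_\varepsilon=\sigma+i\varepsilon k/\partial_s\gamma+O(\varepsilon^2).
\end{equation}
In particular, $\im\zeta_\varepsilon$ has the sign of $\varepsilon$.

\begin{lemma}\label{lem:contact}
Let $f\not\equiv h$ be local solutions on $X$ with phases $s,\sigma$, and let $k$ be a transversal for $h$. Suppose that $s(t_1)=\sigma(t_1)$ at an interior point $t_1$ of $I$. Suppose also that, for all small real $\varepsilon\ne0$, the function $f-h-i\varepsilon k$ has no zero in a fixed neighborhood of $t_1$ in $X$. Then $s-\sigma$ vanishes on no subarc, and it does not take both signs near $t_1$.
\end{lemma}

\begin{proof}
The first assertion follows from boundary uniqueness. Put $u=(f-h)/k$ on $W=\D\cap D(t_1,r)$. This function is nonconstant and tends to $0$ at $t_1$. For small $r$, the hypothesis shows that $u(W)$ misses $i\R\setminus\{0\}$. Being open, $u(W)$ misses $i\R$, so $\re u$ has constant sign in $W$. On $\T$ we have $u=(s-\sigma)m$, where
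\[
 m(t)=\frac1{k(t)}\int_0^1\partial_s\gamma\bigl(t,\sigma(t)+x(s(t)-\sigma(t))\bigr)\,dx.
\]
Since $\re m>0$ near $t_1$, the second assertion follows.
\end{proof}

If the conclusion holds at every zero of $s-\sigma$ on an arc or on $\T$, then the closures of $\{s>\sigma\}$ and $\{s<\sigma\}$ are disjoint and cover that set. Hence $s-\sigma$ does not take both signs there.

\begin{lemma}\label{lem:cap}
Let $f,h$ be local solutions on $X$ with phases $s,\sigma$. Let $J$ be the closed interval between the values of $s$ at the endpoints of $I$. Suppose that a closed disk $\Delta$ contains $f(\partial X\setminus I)$ and $\gamma(I\times J)$, and is disjoint from $h(X)$. Then $s-\sigma$ does not take both signs on $I$.
\end{lemma}

\begin{proof}
Let $k$ be a transversal for $h$. For small $\varepsilon\ne0$, the function $h_\varepsilon=h+i\varepsilon k$ omits $\Delta$ on $X$, and $h_\varepsilon(t)\notin\Gamma_t$ for $t\in I$. Deform $s$, with fixed endpoints, to a path in $J$. This deforms $f|_{\partial X}$ to a loop in $\Delta$, which we then contract to the center $w$ of $\Delta$. No zero of $f-h_\varepsilon$ appears on $\partial X$ during these deformations. Since $w-h_\varepsilon$ has no zeros in $X$, the argument principle shows that $f-h_\varepsilon$ has none. At the endpoints of $I$ we have $f\ne h$, so Lemma~\ref{lem:contact} applies at every zero of $s-\sigma$.
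\end{proof}

\section{Barriers at all scales}\label{sec:barriers}

We say that a smooth family has \emph{$(\ell,\rho)$-barriers} if the following holds for every $t_0\in\T$ and $s_0\in\R$. There are a local solution $h$ on $X=X(t_0,\ell)$, with phase $\sigma$ on $I=X\cap\T$, and an interval $J\supset\{s_0\}\cup\sigma(I)$, such that
\[
 \diam\bigl(h(X)\cup\gamma(I\times J)\bigr)\le\rho.
\]
We call $h$ a barrier at $(t_0,s_0)$.

\subsection{Passing from one scale to the next}

\begin{lemma}\label{lem:net}
For every $\eta\in(0,1)$ there is $\delta\in(0,1/10)$ with the following property. Let $0<\ell<1/100$, and let $Z$ be a $\delta^2\ell$-dense subset of the circle $|z|=1-\delta\ell$. Suppose that $g\in A(\D)$ satisfies $|g|\le R$, and that $|g|\le r\le R$ on a continuum $V\subset\overline\D$ which meets $\T$ and has diameter at least $\ell$. Then $|g(z)|\le r^{1-\eta}R^\eta$ for some $z\in Z$.
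\end{lemma}

\begin{proof}
Since $\log|g|$ is subharmonic, it suffices to find $z\in Z$ from which Brownian motion stopped on $\T$ misses $V$ with probability at most $\eta$.

If $V$ meets the circle $|z|=1-\delta\ell$, take $z\in Z$ within $\delta^2\ell$ of $V$. Beurling's estimate in $D(z,\delta\ell)$ bounds the probability by $C\sqrt\delta$.

Otherwise $V$ lies in the annulus $1-\delta\ell<|z|\le1$. It then contains a continuum crossing a sector of $\overline\D$ of opening $\ell/4$ from side to side. Take $z\in Z$ nearest to the bisector. A path from $z$ which reaches $\T$ inside the sector meets $V$, and the probability of leaving the sector first is at most $C\delta$. A small $\delta$ works in both cases.
\end{proof}

\begin{lemma}\label{lem:scale}
For every $\beta>1/2$ there is a constant $C_\beta$ with the following property. Let $0<\ell<1/100$ and $\rho>0$, and let $\gamma$ be a smooth family such that:
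\begin{enumerate}
\item $|\gamma(t,s)-\gamma(t',s)|\le\rho$ for all $t,t',s$.
\item The loop $t\mapsto\partial_s\gamma(t,0)$ has winding number zero.
\item $\gamma$ has $(\ell,\rho)$-barriers.
\end{enumerate}
Then every solution $f$ with real phase $s$ satisfies
\[
 \diam\gamma(\T\times s(\T))\le C_\beta\,\ell^{-\beta}\rho.
\]
\end{lemma}

\begin{proof}
Let $R$ be the diameter in question and put $r=7\rho$. We may assume $R\ge r$. Since $f(\overline\D)$ lies in the convex hull of $f(\T)$, its diameter is at most $R$. For $p\in f(\overline\D)$, set
\[
 E_p=\{z\in\overline\D:|f(z)-p|\le r\}.
\]
Call $p$ \emph{good} if every component of $E_p$ meeting $\T$ has diameter less than $\ell$, and \emph{bad} otherwise.

For every $p\in f(\overline\D)$ there is $s_0$ with
\begin{equation}\label{eq:s0}
 |\gamma(1,s_0)-p|\le\rho.
\end{equation}
If not, $p$ lies on no $\Gamma_t$. Contracting $s$ then deforms $f|_\T$ in $\C\setminus\{p\}$ to the loop $\gamma(\cdot,0)$, which lies in a disk not containing $p$. Thus $f$ would omit $p$.

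\medskip\noindent\textbf{Step 1. Count intersections near a good point.}

Let $p$ be good and let $s_0$ satisfy \eqref{eq:s0}. Let $J_0$ be the component of $\{x\in\R:|\gamma(1,x)-p|\le4\rho\}$ containing $s_0$. We prove two statements:
\begin{enumerate}[label=(\Alph*)]
\item $f-p$ has no zero on a component of $E_p$ disjoint from $\T$.
\item $s(\T)$ does not contain points on both sides of $J_0$.
\end{enumerate}

Each component of $E_p$ lies in $\D$ or in a disk $D(t,\ell)$ with $t\in\T$. A component of a compact set has arbitrarily small neighborhoods which are relatively open and closed. Hence $E_p$ is covered by finitely many relatively open sets $U_j\subset\overline\D$ with disjoint closures, each of one of two types:
\[
 \overline{U_j}\subset\D\quad\text{(interior type)},\qquad
 \overline{U_j}\subset D(t_j,\ell),\ t_j\in\T\quad\text{(boundary type)}.
\]
We can arrange that any one prescribed component disjoint from $\T$ lies in a set of interior type.

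For $U_j$ of boundary type, take a barrier $h_j$ at $(t_j,s_0)$ and a transversal $k_j$. By (1) and \eqref{eq:s0}, we have $|h_j-p|\le3\rho$, and the phase of $h_j$ takes values in $J_0$. For small real $\varepsilon$, define $q_\varepsilon$ on $\overline{U_j}$ to be $p$ for the interior type and $h_j+i\varepsilon k_j$ for the boundary type.

On $\T\cap\bigcup\overline{U_j}$, write $q_\varepsilon(t)=\hat\gamma(t,\zeta_\varepsilon(t))$ as in \eqref{eq:push}. Extend $\zeta_\varepsilon$ to $\T$ by linear interpolation on the complementary arcs; if this set is empty, take $\zeta_\varepsilon=s_0+i\varepsilon$. The same formula now defines $q_\varepsilon$ on all of $\T$. The function $\im\zeta_\varepsilon$ has the sign of $\varepsilon$, and $\zeta_\varepsilon$ tends uniformly to $\sigma:=\zeta_0$, which takes values in $J_0$. Since $\gamma(\T\times J_0)$ lies within $5\rho$ of $p$, we have $|q_\varepsilon-p|\le6\rho$ for small $\varepsilon$. Extend $q_\varepsilon$ continuously to $\overline\D$ with the same bound.

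Let $\varepsilon\ne0$. Then $f-q_\varepsilon$ has no zeros on $\T$. Contract $s$ to $0$ in $\R$, and contract $\zeta_\varepsilon$ to $i\varepsilon$ in its half of the strip $0<|y|<y_0$. This deforms $(f-q_\varepsilon)|_\T$, without zeros, to $-i\varepsilon\,\partial_s\gamma(\cdot,0)$. By (2), its winding number is zero.

On the other hand, the zeros of $f-q_\varepsilon$ lie in $E_p$. They form a compact subset of the open set $\D\cap\bigcup U_j$, on which $f-q_\varepsilon$ is holomorphic. They are therefore finite in number and have positive indices. It follows that there are none. This proves (A).

If (B) fails, then $s-\sigma$ takes both signs on $\T$. At any zero $t_1$ of $s-\sigma$ we have $|f(t_1)-p|\le5\rho$. Thus $t_1$ lies in some $U_j$ of boundary type, where $\sigma$ is the phase of $h_j$. Moreover $f\not\equiv h_j$, since otherwise $E_p\supset X(t_j,\ell)$ and $p$ would be bad. Lemma~\ref{lem:contact} therefore applies at every zero of $s-\sigma$, a contradiction.

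\medskip\noindent\textbf{Step 2. Locate the bad points.}

Choose $\eta\in(0,1)$ with $2\beta(1-\eta)>1$. In the rest of the proof, $C$ denotes constants depending only on $\eta$. Take $Z$ as in Lemma~\ref{lem:net}, with at most $C/\ell$ points, and put $r'=r^{1-\eta}R^\eta\ge r$. By that lemma, every bad point lies within $r'$ of $f(Z)$.

Suppose that $f$ maps a subdomain of $\D$ conformally onto $D(w,b)$, with $b>2r$. For $p\in D(w,b/2)$, the preimage of $\overline{D(p,r)}$ in this subdomain is a component of $E_p$ which violates (A). Hence all of $D(w,b/2)$ is bad, and comparison of areas gives
\[
 b\le C\ell^{-1/2}r'.
\]
This also holds if $b\le2r$. Bloch's theorem now yields $(1-|z|)|f'(z)|\le C\ell^{-1/2}r'$ on $\D$. Integrating along the radii to the points of $Z$, we find that every bad point lies within
\[
 R'=C\ell^{-1/2}\log(1/\ell)\,r'\ \ge r
\]
of $f(0)$.

\medskip\noindent\textbf{Step 3. Bound the range of the phase.}

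Write $s(\T)=[a_1,a_2]$. Given $s_0=s(t)$ in this interval, the point $p=f(t)$ satisfies \eqref{eq:s0}. If $p$ is bad, then $\gamma(1,s_0)$ lies within $R'+\rho$ of $f(0)$. If $p$ is good, then $J_0$ contains $a_1$ or $a_2$ by (B), so $\gamma(1,s_0)$ lies within $5\rho$ of $\gamma(1,a_1)$ or $\gamma(1,a_2)$. The connected set $\gamma(1,[a_1,a_2])$ is thus covered by three disks of radius $2R'$. Consequently $R\le12R'+2\rho\le13R'$, that is,
\[
 (R/r)^{1-\eta}\le C\ell^{-1/2}\log(1/\ell).
\]
The lemma follows from the choice of $\eta$.
\end{proof}

\subsection{Isotopies with stationary points}

At the smallest scale the barriers will be constants. The next lemma allows us to arrange this without increasing the size of the motion by more than a fixed factor.

\begin{lemma}\label{lem:pins}
Let $c_u$, $0\le u\le1$, be a smooth isotopy of parametrized smooth Jordan curves with $|c_u-c_0|\le\delta$. Then $c_0$ can be joined to $c_1$ by two consecutive smooth isotopies, both staying within $500\delta$ of $c_0$, with the following property. For each of the two isotopies, every closed interval $J$ with $\diam c_0(J)\ge500\delta$ contains a parameter whose image does not move.
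\end{lemma}

\begin{proof}
Normalize $\delta=1$. We first modify the square grid of mesh $200$ so that no long subarc of $c_0$ runs along it.

Consider an edge, in coordinates in which it is $[-100,100]\times\{0\}$. Put
\[
 Q_1=[-10,10]\times[-2,2]\qquad\text{and}\qquad Q_2=[-2,2]\times[-10,10].
\]
Say that $c_0$ crosses $Q_i$ if it has a subarc in $Q_i$ joining the short sides. It cannot cross both. Indeed, the two subarcs would intersect, so one would contain an endpoint of the other, whereas the short sides of each rectangle are disjoint from the other rectangle.

If $c_0$ does not cross $Q_1$, keep the edge and call $Q_1$ its gate. Otherwise replace the middle of the edge by the polygon with vertices
\[
 (-20,0),\ (-20,20),\ (0,20),\ (0,-20),\ (20,-20),\ (20,0),
\]
and call $Q_2$ its gate. Let $W$ be the modified grid. The components of $\C\setminus W$ have diameter less than $400$. So does every path in the $2$-neighborhood of $W$ which crosses no gate. Hence every interval $J$ as in the statement meets
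\[
 E=\{s:\dist(c_0(s),W)\ge2\}.
\]

Extend the velocity of $c_u$ to a compactly supported smooth time-dependent vector field on $\C$. Multiply it by a smooth function equal to $0$ on $W$ and to $1$ at distance at least $1$ from $W$. The resulting flow $G_u$ fixes $W$, preserves each component of $\C\setminus W$, and satisfies $G_u\circ c_0=c_u$ on $E$. The two isotopies are
\[
 G_u^{-1}\circ c_u\qquad\text{and}\qquad G_u\circ G_1^{-1}\circ c_1.
\]
Both stay within $401$ of $c_0$. The first is stationary on $E$. The second is stationary on $c_1^{-1}(W)$, which meets $J$ because $\diam c_1(J)>400$.
\end{proof}

\subsection{Barriers for H\"older families}

\begin{lemma}\label{lem:barriers}
Let $\gamma$ be as in Theorem~\ref{thm:main}. There are a constant $A$ and, for large $n$, smooth families $\gamma_n$ surrounding $0$, such that $\gamma_n\to\gamma$ uniformly and $\gamma_n$ has $(r,Ar^\alpha)$-barriers whenever $2\pi/n\le r\le1/4$.
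\end{lemma}

\begin{proof}
Put $\tau=2\pi/n$.

\medskip\noindent\textbf{Step 1. Choose the approximating family.}

Take a smooth family within $H\tau^\alpha$ of $\gamma$, and divide $\T$ into $n$ equal arcs. On each arc, apply Lemma~\ref{lem:pins} with $\delta=3H\tau^\alpha$. Run the two isotopies during the second and fourth fifths of the arc, with time changes that are flat at the ends, and keep the curve fixed during the other three fifths. This gives a smooth family $\gamma_n$ with $|\gamma_n-\gamma|\le CH\tau^\alpha$.

For large $n$, this family surrounds $0$ and its curves have diameter much larger than $500\delta$. With $H_1$ an absolute multiple of $H$, we have
\begin{equation}\label{eq:approx}
 |\gamma_n(t,s)-\gamma_n(t',s)|\le H_1\max\{|t-t'|,\tau\}^\alpha.
\end{equation}
At most one of the isotopies is active on an arc $I$ of length at most $\tau/5$. Thus, for each such $I$ and each $s_0$, there is $s_1\geq s_0$ such that
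\begin{equation}\label{eq:pin}
 \gamma_n(\cdot,s_1)\text{ is constant on }I\quad\text{and}\quad
 \diam\gamma_n(I\times[s_0,s_1])\le H_1\tau^\alpha.
\end{equation}

\medskip\noindent\textbf{Step 2. Obtain barriers from leaves.}

For a smooth function $\varphi:\T\to\R$, put
\[
 \gamma^\varphi(t,s)=\gamma_n(e^{i\varphi(t)},s).
\]
This is a smooth family surrounding $0$. The loops $\gamma^\varphi(\cdot,0)$ and $\partial_s\gamma^\varphi(\cdot,0)$ have winding number zero. Since a leaf also has winding number zero, every leaf of $\gamma^\varphi$ has real phase. Let $M(\lambda)$ be the supremum of $\diam\gamma^\varphi(\T\times s(\T))$ over all $\varphi$ with $\Lip\varphi\le\lambda$ for arc length and all solutions for $\gamma^\varphi$ with real phase $s$.

We claim that, for $0<r\le1/4$,
\begin{equation}\label{eq:frombelow}
\begin{gathered}
 \gamma_n\text{ has }(r,M(2r))\text{-barriers},\\
 \gamma^\varphi\text{ has }(r,M(2r\lambda))\text{-barriers if }\Lip\varphi\le\lambda.
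\end{gathered}
\end{equation}
Given $t_0=e^{i\theta_0}$ and $s_0$, set
\[
 \psi(e^{i\theta})=\theta_0+2r\sin\theta
 \quad\text{and}\quad
 \chi(z)=\exp\Bigl(i\arcsin\frac{\log(z/t_0)}{2ir}\Bigr).
\]
On $X=X(t_0,r)$ we have $|\log(z/t_0)|<2r$. Hence $\chi$ is holomorphic there, maps $X$ into $\overline\D$ and $I=X\cap\T$ into $\T$, and satisfies $e^{i\psi(\chi(t))}=t$ on $I$.

By Theorem~\ref{thm:smooth}, the family $\gamma^\psi$ has a leaf $f$ whose real phase satisfies $s(1)=s_0$. Then $h=f\circ\chi$ is a local solution for $\gamma_n$ with phase $s\circ\chi$. With $J=s(\T)$, both $h(X)$ and $\gamma_n(I\times J)$ lie in the convex hull of $\gamma^\psi(\T\times J)$. This proves the first part of \eqref{eq:frombelow}. For the second, use a leaf of the family given by $t\mapsto\varphi(e^{i\psi(t)})$, a function with Lipschitz constant at most $2r\lambda$.

\medskip\noindent\textbf{Step 3. Iterate.}

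Fix $\beta\in(1/2,\alpha)$, and then fix $\ell<1/100$ so small that
\[
 C_\beta\ell^{-\beta}(2\ell)^\alpha\le1.
\]
If $\Lip\varphi\le\lambda$ and $\lambda\ge\tau$, then \eqref{eq:approx} shows that $\gamma^\varphi$ satisfies condition (1) of Lemma~\ref{lem:scale} with $\rho=4H_1\lambda^\alpha$. When $\lambda=\tau$, the constants in \eqref{eq:pin} are $(\ell,H_1\tau^\alpha)$-barriers for $\gamma^\varphi$. Therefore
\[
 M(\tau)\le A_0\tau^\alpha,\qquad\text{where }A_0=4C_\beta\ell^{-\beta}H_1.
\]
For every $\lambda\ge\tau$, Lemma~\ref{lem:scale} and \eqref{eq:frombelow} give
\[
 M(\lambda)\le C_\beta\ell^{-\beta}\max\{M(2\ell\lambda),\,4H_1\lambda^\alpha\}.
\]
By induction, $M(\lambda)\le A_0\lambda^\alpha$ for $\lambda=\tau(2\ell)^{-j}$, $j\ge0$. Since $M$ is nondecreasing, $M(\lambda)\le A_0(\lambda/2\ell)^\alpha$ for all $\lambda\ge\tau$. The first part of \eqref{eq:frombelow} completes the proof, with $A=A_0\ell^{-\alpha}$.
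\end{proof}

\section{Continuous solutions for H\"older families}\label{sec:main}

We keep the families $\gamma_n$ of Lemma~\ref{lem:barriers} and show that their leaves converge to continuous solutions.

\begin{lemma}\label{lem:equi}
The leaves of all the families $\gamma_n$ form a relatively compact subset of $A(\D)$.
\end{lemma}

\begin{proof}
The leaves and their reciprocals are uniformly bounded, and the leaves of any one family form a compact set. If the lemma fails, then along a subsequence there are leaves $f_n$ of $\gamma_n$ and points $t_n,t_n'\to t_*$ of $\T$ with
\begin{equation}\label{eq:jump}
 |f_n(t_n)-f_n(t_n')|\ge c>0.
\end{equation}
We pass to further subsequences without comment. Choose automorphisms $m_n(z)=\xi_n(z+a_n)/(1+a_nz)$, with $|\xi_n|=1$ and $0<a_n<1$, taking the right half of $\T$ onto the short arc between $t_n$ and $t_n'$. They converge to $t_*$ uniformly on compact subsets of $\overline\D\setminus\{-1\}$. Put $g_n=f_n\circ m_n$.

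We may assume that $g_n(0)\to w_*\ne0$, and that the images under $g_n$ of normalized Lebesgue measure on $\T$ converge weakly to a probability measure $\mu$. It is supported on $\Gamma_{t_*}$. Since $g_n$ has no zeros, the mean value property gives
\[
 \int w^j\,d\mu(w)=w_*^{\,j}\qquad\text{for all }j\in\Z.
\]
By Walsh's theorem, $\mu$ is multiplicative on $C(\Gamma_{t_*})$. It is therefore the point mass at $w_*$. In particular, $w_*=\gamma(t_*,s_*)$ for some $s_*$, and $g_n\to w_*$ in $H^2$.

The radial maximal function of $g_n-w_*$ then tends to zero in $L^2(\T)$. We can thus choose two radii, with arguments in $(\pi/2,3\pi/4)$ and $(-3\pi/4,-\pi/2)$, on which $\sup|g_n-w_*|\to0$. Let $X_n$ be the image under $m_n$ of the closed sector between them containing $1$. The sets $X_n$ shrink to $t_*$, the arcs $I_n=X_n\cap\T$ contain $t_n$ and $t_n'$, and $f_n\to w_*$ uniformly on the crosscuts bounding $X_n$.

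Lift the phase $s_n$ of $f_n$ on $I_n$ so that it tends to $s_*$ at the first endpoint. At the second endpoint it equals $s_*+2\pi j_n+o(1)$, with $j_n\in\Z$. For large $n$, the loop $f_n(\partial X_n)$ is homotopic in $\C\setminus\{0\}$ to $\Gamma_{t_*}$ traversed $j_n$ times. Since $f_n$ has no zeros, $j_n=0$.

By \eqref{eq:jump}, there is $d\in(0,1)$ such that $\max|s_n-s_*|\ge3d$ for large $n$. Suppose that $\max s_n\ge s_*+3d$; the other case is symmetric. Put $s_0=s_*+2d$, and choose a closed disk $\Delta$ centered at $w_*$ which does not contain $\gamma(t_*,s_0)$. Let $h_n$ be an $(r,Ar^\alpha)$-barrier for $\gamma_n$ at $(t_*,s_0)$. If $r$ is fixed small enough and $n$ is large, then $h_n$ omits $\Delta$, its phase $\sigma_n$ satisfies $|\sigma_n-s_0|<d$, and $X_n\subset X(t_*,r)$.

For large $n$, Lemma~\ref{lem:cap} applies to $f_n$ and $h_n$ on $X_n$. However, $s_n-\sigma_n$ is negative at the endpoints of $I_n$ and positive where $s_n$ is maximal. This contradiction proves the lemma.
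\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family $\gamma(t,s)/B(t)$ is again $\alpha$-H\"older and surrounds $0$, so we may assume $B=1$. By Lemma~\ref{lem:equi}, along a subsequence the sets of leaves of $\gamma_n$ converge in the Hausdorff metric to a compact set $\mathcal S\subset A(\D)$. Its elements are solutions for $\gamma$ and are bounded away from zero. This gives (i). Property (ii) passes to the limit from Theorem~\ref{thm:smooth}. Two distinct elements of $\mathcal S$ are limits of distinct leaves of the same families, so (iii) follows from Hurwitz's theorem.
\end{proof}

\begin{remark}[Failure of uniqueness]
For smooth families, the zeros and one boundary value determine the solution. This fails for rough families even when $\alpha=1$. Let $\Gamma$ be the boundary of the square $[-1,1]^2$. Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $t=e^{i\theta}$ with $0<\theta<2\pi$, put $r=|1-t|^2/16$ and
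\[
 G_t(w)=1+(w-1)\exp\bigl(i\theta\chi(|w-1|/r)\bigr),
\]
and let $G_1$ be the identity. These homeomorphisms are Lipschitz in $t$, uniformly in $w$. For the curves $G_t(\Gamma)$, the functions $1-i\lambda(1-z)^2/16$ with $-1\le\lambda\le1$ are all zero-free solutions, and they agree at $z=1$.
\end{remark}

\section{A H\"older family without solutions}\label{sec:counter}

We construct curves close to $\R$ along which a holomorphic function can travel a fixed distance and return, while the curve undergoes only a translation of arbitrarily small H\"older norm. Functions on $\overline\D$ are regarded as $1$-periodic functions on the closed upper half-plane $\overline\HH$, through $z\mapsto e^{2\pi iz}$.

\subsection{Tree-like loops}

An \emph{excursion} is a path which runs along a segment and returns along it. A loop is \emph{tree-like} if it is obtained from a constant loop by finitely many successive insertions of excursions.

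\begin{lemma}\label{lem:tree}
Let $c:[0,1]\to\C$ be a tree-like loop based at $0$, and let $\varepsilon>0$. There are a function $g$ holomorphic near $\overline\HH$ and a nondecreasing Lipschitz surjection $\nu:[-1/2,1/2]\to[0,1]$ such that
\[
 |g-c\circ\nu|\le\varepsilon\ \text{ on }[-1/2,1/2],\qquad
 |g(z)|+|g'(z)|\le\varepsilon|z|^{-2}\ \text{ for }z\in\overline\HH,\ |z|\ge1/2.
\]
\end{lemma}

\begin{proof}
Consider $g_0(z)=(1-iz)^{-\kappa}(1-iz/R)^{-2}$. On $\R$, its modulus increases from $0$ to $1$ and then decreases to $0$, and
\[
 \bigl|g_0(x)-|g_0(x)|\bigr|\le\frac{\pi\kappa}2+2(1+x^2)^{-\kappa/2}\arctan\frac{|x|}R.
\]
This is uniformly small if we take $\kappa>0$ small and then $R$ large. So a constant multiple of $g_0$ follows any given excursion from $0$, up to a monotone time change, with arbitrarily small error.

Suppose that $g$ follows a loop, and that an excursion is inserted at the point corresponding to $x_0\in\R$. If $g_1$ follows this excursion translated to $0$, then $g(z)+g_1(\Lambda(z-x_0))$ follows the new loop. The error is at most the sum of the two errors plus a term tending to zero as $\Lambda\to\infty$.

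By induction, $c$ is followed within $\varepsilon/2$ by a function $g$ with $g=O(|z|^{-2})$ and $g'=O(|z|^{-3})$. By uniform continuity, at the cost of another $\varepsilon/2$ the time change can be made piecewise linear and constant outside a compact interval. Finally, replace $g(z)$ by $g(\Lambda z)$ with $\Lambda$ large.
\end{proof}

\subsection{Refinement of lattice paths}

A \emph{lattice path of mesh $\delta$} is a continuous map $P:\R\to\C$ taking each $[j,j+1]$, $j\in\Z$, affinely onto an edge of the lattice $\delta(\Z+i\Z)$. It need not be injective.

Let $T$ be a multiple of the mesh. The operation $\mathsf V$ inserts a \emph{tooth} at the midpoint of every horizontal edge. On an edge traversed from left to right, the tooth is an upward excursion of length $T$ followed by a downward one. In the opposite direction the order is reversed. After reparametrization, the result is a lattice path of half the mesh. The operation $\mathsf H$ is defined by exchanging the two axes.

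For $P$ of mesh $\delta$, let $P^+$ be obtained by applying $\mathsf V$, then $\mathsf H$, then $\mathsf V$, each with $T=75\delta$. It has mesh $\delta/8$.

Let $N$ be a positive integer. A triple $(P,f,s)$ has \emph{type $(\delta,N)$} if $P$ is a lattice path of mesh $\delta$, the function $f\in C^1(\overline\HH)$ is bounded, $1$-periodic and holomorphic in $\HH$, the function $s:\R\to\R$ is $1$-periodic, and
\[
 |f-P\circ s|\le72\delta\ \text{ on }\R,\qquad |f'|\le\delta N,\qquad\Lip s\le N.
\]

\begin{lemma}\label{lem:refine}
There is an absolute integer $L\ge2$ such that every triple $(P,f,s)$ of type $(\delta,N)$ gives a triple $(P^+,f^+,s^+)$ of type $(\delta/8,LN)$ with $|f^+-f|\le L\delta$.
\end{lemma}

\begin{proof}
Put $x_j=j/N$ and $n_j=\lfloor s(x_j)\rfloor$. Then $|n_{j+1}-n_j|\le1$ and $|f(x_j)-P(n_j)|\le73\delta$. Let $b_j$ be the parameter of $P^+$ corresponding to the parameter $n_j$ of $P$. All choices below are made $N$-periodic in $j$.

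Consider the part of $P^+$ which replaces the edge $P|_{[n_j,n_j+1]}$. It contains a horizontal tooth whose foot $q_j$ is reached from $P(n_j)$ by a route of length less than $\delta$. For a vertical edge, go a distance $\delta/4$ along it. For a horizontal edge, go to its midpoint and then a distance $\delta/4$ up the tooth there.

This horizontal tooth carries vertical teeth with spacing $\delta/4$. Since $|f(x_j)-q_j|\le74\delta$, one of them contains a vertex $e_j$ with
\[
 |e_j-f(x_j)|\le\delta.
\]
Let $\Lambda_j$ be the path from $q_j$ to $e_j$ made of a horizontal segment followed by a vertical one. There is an integer $u_j$ such that $P^+|_{[b_j,u_j]}$ consists of the route to $q_j$ followed by $\Lambda_j$, with tree-like loops inserted.

Let $\pi_j:[0,1]\to\R$ be a piecewise linear path going from $u_j$ to $b_j$, then to $b_{j+1}$, and then to $u_{j+1}$, with pauses allowed. Apart from inserted tree-like loops, $P^+\circ\pi_j$ consists of the reverse of $\Lambda_j$, a path of length at most $3\delta$ from $q_j$ to $q_{j+1}$, and $\Lambda_{j+1}$.

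Collapse the middle path to $q_j$, replace $\Lambda_{j+1}$ by $\Lambda_j$, and translate each inserted loop with its base point. Since $|q_{j+1}-q_j|\le3\delta$ and $|e_{j+1}-e_j|\le3\delta$, no point moves by more than $5\delta$. The result is tree-like. Thus
\[
 |P^+\circ\pi_j-e_j-\delta c_j|\le5\delta
\]
for a tree-like loop $c_j$ based at $0$. The pairs $(c_j,\pi_j-u_j)$ can be taken from a fixed finite list, because they depend only on two equal or consecutive edges and on a choice of vertex in the refinement of each.

Apply Lemma~\ref{lem:tree} to $c_j$ with $\varepsilon=1/100$, obtaining $g_j$ and $\nu_j$. Define
\begin{align*}
 f^+(z)&=f(z)+\delta\sum_{j\in\Z}g_j(Nz-j-1/2),\\
 s^+(x)&=\pi_j\bigl(\nu_j(Nx-j-1/2)\bigr)\qquad\text{for }x\in[x_j,x_{j+1}].
\end{align*}
On $[x_j,x_{j+1}]$ we have $|f-e_j|\le2\delta$, and the terms with index different from $j$ contribute at most $\pi^2\delta/100$. Hence $|f^+-P^+\circ s^+|\le9\delta=72(\delta/8)$. The remaining bounds, with an absolute $L$, follow from the decay of the $g_j$ and the finiteness of the list.
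\end{proof}

\subsection{Construction of the family}

Fix $\alpha\in(0,1)$ with $L^\alpha<8$. Below, $C$ denotes absolute constants.

\begin{lemma}\label{lem:gadget}
Let $\delta_0=\pi/m$ for a positive integer $m$, and let $\varepsilon>0$. Let $f_0$ be holomorphic near $\overline\D$, with $|\im f_0|\le\delta_0$ on $\overline\D$. There are an isotopy of embeddings $c_\lambda:\R\to\C$, $0\le\lambda\le1$, a function $f\in A(\D)$, and a continuous $s:\T\to\R$ such that:
\begin{enumerate}
\item $c_0(x)=x$, $c_\lambda(x+\pi)=c_\lambda(x)+\pi$, and $|c_\lambda-c_{\lambda'}|\le C\delta_0|\lambda-\lambda'|$.
\item The curve $c_1(\R)$ is smooth, and $|f-f_0|\le C\delta_0$.
\item The function $a=f-c_1\circ s$ has norm at most $\varepsilon$ in $C^\alpha(\T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P_0(x)=\delta_0x$. The triple $(P_0,f_0,\re f_0/\delta_0)$ has type $(\delta_0,N_0)$ for some $N_0$. Lemma~\ref{lem:refine} gives triples $(P_n,f_n,s_n)$ of type $(\delta_n,N_n)$, where
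\[
 \delta_n=8^{-n}\delta_0,\qquad N_n=L^nN_0,\qquad\text{and}\qquad|f_n-f_0|\le C\delta_0.
\]

We replace $P_n$ by an embedded curve. To an operation $\mathsf V$ at mesh $\delta$, associate the shear
\[
 x+iy\longmapsto x+i(y+w(x)).
\]
Here $w$ is $\delta$-periodic and piecewise linear, takes the successive values $0,T,-T,0$ in $[\delta/2-\kappa,\delta/2+\kappa]$, and vanishes on the rest of $[0,\delta]$. To $\mathsf H$ associate the analogous horizontal shear. Take $\kappa=\delta_n/(30n)$ for all $3n$ operations.

Suppose that the vertices of a polygon are within $\delta/10$ of the corresponding vertices of a lattice path of mesh $\delta$. The vertical shear fixes its nearly vertical edges and puts one thin tooth on each nearly horizontal edge. After subdivision, the image approximates the new lattice path, and the error has grown by at most $\kappa$. The same holds for horizontal shears. Thus the composition of the $3n$ shears maps $\R$ onto an embedded polygon whose vertices are within $\delta_n/10$ of those of $P_n$. Rounding its corners gives a smooth embedding $\widetilde P$ with
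\[
 |\widetilde P-P_n|\le\delta_n\qquad\text{and}\qquad\Lip\widetilde P\le2\delta_n.
\]

Switch on the shears one after another by multiplying $w$ by a factor increasing linearly from $0$ to $1$, and then round the corners by a linear homotopy. Each stage consists of embeddings and commutes with translation by $\pi$. The sum of the amplitudes is at most $300\delta_0$. Giving each stage a time proportional to its amplitude yields an isotopy satisfying (1), with $c_1(\R)=\widetilde P(\R)$.

Put $f=f_n$, and define $s$ by $c_1\circ s=\widetilde P\circ s_n$. Then $|a|\le73\delta_n$ and $\Lip a\le C\delta_nN_n$. Therefore
\[
 \|a\|_{C^\alpha}\le C\delta_nN_n^\alpha=C\delta_0N_0^\alpha(L^\alpha/8)^n,
\]
which is at most $\varepsilon$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose $t_j\in\T$ with $t_j\to1$, and radii $r_j\to0$, such that the disks $D(t_j,2r_j)$ are disjoint. Let $\chi_j:\T\to[0,1]$ be $r_j^{-1}$-Lipschitz, equal to $1$ on $\overline{D(t_j,r_j)}$ and to $0$ outside $D(t_j,2r_j)$. For each $j$, take $\delta_0=\pi/m\le r_j$ and
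\[
 f_0(z)=10\Bigl(\frac{b}{1+b-z/t_j}\Bigr)^{\kappa}.
\]
If $\kappa>0$ and then $b>0$ are small, we have $|\im f_0|\le\delta_0$ on $\overline\D$, and $|f_0|\le\delta_0$ on $\overline\D\setminus D(t_j,r_j)$. Also $f_0(t_j)=10$.

Lemma~\ref{lem:gadget} gives $c^j_\lambda$, $f_j$, $s_j$ and $a_j$, and we can require $\|\chi_ja_j\|_{C^\alpha}\le r_j$. Define
\[
 \gamma(t,s)=\exp i\bigl(c^j_{\chi_j(t)}(s)+\chi_j(t)a_j(t)\bigr)\qquad\text{for }t\in\T\cap D(t_j,2r_j),
\]
and $\gamma(t,s)=e^{is}$ for all other $t$. Each $\Gamma_t$ is a Jordan curve surrounding $0$, and $\Gamma_t=-\Gamma_t$. As functions of $t$, the perturbations of $e^{is}$ have disjoint supports and uniformly bounded $C^\alpha$ norms. Hence the family is $\alpha$-H\"older.

Suppose that $h$ is a solution. Replacing it by $-h$ if necessary, we may assume $|h(1)-1|\ge1$. Let $j$ be large, and put $X=X(t_j,r_j)$ and $I=X\cap\T$. Over $I$, the curves $\Gamma_t$ are the multiples by $e^{ia_j(t)}$ of one smooth curve. Thus Lemma~\ref{lem:cap} is available, after a change of the parameter $s$ independent of $t$.

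The function $e^{if_j}$ is a local solution on $X$ with phase $s_j=\re f_0+O(r_j)$. It equals $1+O(r_j)$ on the crosscut, and $s_j=O(r_j)$ at the endpoints of $I$. Since $h$ is close to $h(1)$ on $X$, the hypotheses of Lemma~\ref{lem:cap} hold with $\Delta=\overline{D(1,1/2)}$. The phase $\sigma$ of $h$ is nearly constant on $I$, so it has a lift with values in $(1,9)$. Then $s_j-\sigma$ is negative at the endpoints of $I$ and positive at $t_j$, a contradiction.
\end{proof}

\section{Families of quasicircles}\label{sec:quasi}

For quasicircles, a single subharmonic function takes the place of the barriers. Fix an annulus $\mathcal A=\{1/C_0\le|w|\le C_0\}$ containing all the curves of Theorem~\ref{thm:quasi} in its interior. Constants in this section depend only on $K$ and $C_0$.

\begin{lemma}\label{lem:gauge}
There is $p\ge1$ such that, for every $K$-quasicircle $\Gamma\subset\mathcal A$ surrounding $0$, some continuous subharmonic function $u$ on $\C\setminus\{0\}$ satisfies $u(w)\asymp\dist(w,\Gamma)^p$ on $\mathcal A$.
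\end{lemma}

\begin{proof}
Let $\Psi$ be a Riemann map onto the inside of $\Gamma$ with $\Psi(0)=0$. For $\xi=x+iy\in\HH$, put $\Phi(\xi)=\Psi(e^{i\xi})$ and $d(\xi)=y|\Phi'(\xi)|$. The map $\Psi$ has a uniformly quasiconformal extension to $\C$, which is quasisymmetric with a distortion function of power type; see \cite[Chapter 3]{AIM09}. With Koebe's theorem, this gives, for $0<y\le y'\le1$,
\[
 d(\xi)\asymp\dist(\Phi(\xi),\Gamma)\asymp|\Phi(\xi)-\Phi(x)|
 \quad\text{and}\quad
 \frac{d(x+iy')}{d(x+iy)}\ge c\Bigl(\frac{y'}y\Bigr)^\kappa,
\]
where $c,\kappa>0$. Choose $T>0$ with $ce^{\kappa T}\ge e$. For $y\le y_1=e^{-T}$, set
\[
 v(x+iy)=\frac1T\int_0^T\log d(x+iye^\tau)\,d\tau.
\]
Koebe's distortion theorem gives $|v-\log d|\le C$ and $|\Delta v|\le Cy^{-2}$, while
\[
 y\,\partial_yv=\frac1T\log\frac{d(x+iye^T)}{d(x+iy)}\ge\frac1T.
\]
Hence $\Delta e^{pv}=pe^{pv}(\Delta v+p|\nabla v|^2)\ge0$ for large $p$.

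Define $u\circ\Phi$ to be $\max\{e^{pv},A(y-y_1/3)\}$ for $y\le y_1$ and $A(y-y_1/3)$ for $y\ge y_1$. Here $A$ is so large that the second term dominates for $2y_1/3\le y\le y_1$. This function is subharmonic inside $\Gamma$, away from $0$, and has the required size. Define $u$ outside $\Gamma$ in the same way after the inversion $w\mapsto1/w$, and put $u=0$ on $\Gamma$. Since $u$ is continuous and nonnegative, it is subharmonic across $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Dividing the curves by $B(t)$ adds a linear term to $\omega$, so we may assume $B=1$. We take $\omega$ constant on $[2,\infty)$. The normalized Riemann maps of the curves are equicontinuous on $\overline\D$, by quasiconformal compactness, and hence depend continuously on $t$. They parametrize the $\Gamma_t$ as a family of Jordan curves. Let $\gamma_n$ be smooth families converging to it uniformly.

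Suppose that $f\in A(\D)$ takes values in $\mathcal A$ and satisfies $\dist(f(t),\Gamma_t)\le\varepsilon$ on $\T$. Let $z=(1-r)t_0$, with $t_0\in\T$ and $0<r\le1$, and let $u$ be the function of Lemma~\ref{lem:gauge} for $\Gamma_{t_0}$. Bound $u\circ f$ by its Poisson integral. For $z'\in D(z,r/2)$, this gives
\[
 \dist(f(z'),\Gamma_{t_0})^p\le C\sum_{j\ge0}2^{-j}\bigl(\varepsilon+\omega(2^jr)\bigr)^p.
\]
Put $\omega^*(r)=\sum_{j\ge0}2^{-j/p}\omega(2^jr)$. Then $f(D(z,r/2))$ lies within $C(\varepsilon+\omega^*(r))$ of $\Gamma_{t_0}$. A quasicircle is porous: every disk of radius $b$ contains a point at distance at least $b/C$ from it. Bloch's theorem therefore gives
\begin{equation}\label{eq:dini}
 \dist(f(z),\Gamma_{t_0})+r|f'(z)|\le C\bigl(\varepsilon+\omega^*(r)\bigr).
\end{equation}
The function $\omega^*$ satisfies the Dini condition, because $\int_0^1\omega(2^jr)\,dr/r=O(1+j)$.

The leaves of $\gamma_n$ satisfy \eqref{eq:dini} with $\varepsilon=\varepsilon_n\to0$. Along a subsequence, the sets of leaves converge to a compact set $\mathcal S$ in the topology of locally uniform convergence on $\D$. The elements of $\mathcal S$ satisfy \eqref{eq:dini} with $\varepsilon=0$. Integration along radii shows that they extend equicontinuously to $\overline\D$ and are solutions. Thus $\mathcal S$ is compact in $A(\D)$, and properties (i) and (iii) follow as before.

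For (ii), fix $w_0\in\Gamma_{t_0}$ and $b>0$. The set $\Gamma_{t_0}\setminus D(w_0,b)$ has a neighborhood on which $\log w$ has a continuous branch. The values of the leaves of $\gamma_n$ at $(1-r)t_0$ form a loop winding once around $0$. By \eqref{eq:dini}, this loop must meet $D(w_0,2b)$ when $r$ is small and $n$ is large. Letting $n\to\infty$, then $r\to0$, and then $b\to0$, we obtain $f\in\mathcal S$ with $f(t_0)=w_0$.

Finally, let $\omega(r)=Hr^\alpha$, and let $f$ be any solution. It has finitely many zeros, so after division by a Blaschke product it takes values in $\mathcal A$. Then \eqref{eq:dini} holds with $\varepsilon=0$ and $\omega^*(r)=O(r^{\alpha'})$ for some $\alpha'>0$. Hence $f$ is H\"older continuous on $\overline\D$.
\end{proof}

\end{document}
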